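\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rational l.c.i.-singularities with torus action]{On the Equations Defining Rational L.C.I.-Singularities with Torus Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Dais--Henk equations from toric l.c.i.-singularities to all rational l.c.i.-singularities with a good torus action of arbitrary complexity $k$. Up to equivariant deformation, these are exactly the complete intersections of at most $k$ explicitly described hypersurfaces, having at most $3k$ monomials in total, in toric l.c.i.\ varieties. The bounds are optimal and do not depend on the dimension or on the codimension.
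\end{abstract}

\maketitle

\section{Introduction}

\noindent The normal affine toric varieties which are locally complete intersections (``l.c.i.'') were classified by Nakajima \cite{Na} by means of triangular integer matrices. Dais and Henk \cite[Thm.~3.1]{DH} found a recursion which converts such a matrix into defining binomials. Toric singularities are rational, and their torus acts with complexity $0$. So these two theorems settle the case $k=0$ of the following problem: \emph{find the equations of the rational l.c.i.-singularities with a torus action of complexity $k$.} The related results which we know of are these:\smallskip

\noindent (i) for $k=0$ and without normality, complete intersections are characterized by semigroup gluings (\cite{FMS}, see also \cite{MT}),\smallskip

\noindent (ii) for $k=1$, log terminal singularities are quotients of ``platonic'' trinomial varieties \cite{ABHW}, and in dimension three there are lists of the compound du Val \cite{ABHW} and of the canonical ones \cite{BH}, and\smallskip

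\noindent (iii) for every $k$, rationality can be expressed in terms of polyhedral divisors \cite{LS}.\smallskip

The descriptions in (ii) and (iii) do not single out the complete intersections in general dimension. Our Main Theorem (Thm.~\ref{MAIN}) does so, up to equivariant deformation, for all $k$ and in all dimensions. It arranges the singularities in irreducible families indexed by explicit combinatorial data, and it gives the equations of these families by a recursion. Each family contains a model for which all equations but at most $k$ are Dais--Henk binomials. The bound $k$ is optimal, and the passage to a deformation cannot be avoided (Rem.~\ref{NEEDED}). For $k=0$ we recover both \cite{Na} and \cite{DH}, without using either in the proofs. For $k=1$ we obtain a necessary and sufficient description of the varieties themselves (Cor.~\ref{LOW}).

The proofs combine Musta\c{t}\u{a}'s theorem on jet schemes with convexity. Condition (\ref{SUB}) below is the complete intersection form of the familiar Newton polyhedron test for canonical singularities (cf.\ \cite{IP}, and \cite{Kh}, \cite{HMW} for non-degenerate systems). Similar linear programs were used for binomial ideals in \cite{ST}. The count of monomials follows the idea of the Shapley--Folkman lemma \cite{Starr}.

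We work over $\C$, and varieties are irreducible and reduced. Items \textsf{(a)}--\textsf{(c)} fix our terminology.\medskip

\noindent\textsf{(a)} A faithful action of a torus $T\neq\{1\}$ on an affine variety $X$ is \emph{good} if $\C[X]$ is generated by homogeneous elements whose weights lie in an open half-space. Its \emph{complexity} is $\dim X-\dim T$. A minimal system of homogeneous generators embeds $X$ in $\C^n$. If $X$ is l.c.i., its ideal is then generated by $c=n-\dim X$ homogeneous polynomials without linear terms. By the Koszul complex, the multigraded Hilbert series of a homogeneous complete intersection depends only on the degrees of the variables and of the equations.\medskip

\noindent\textsf{(b)} We denote by $X_\ell$ the scheme of $\ell$-jets $\operatorname{Spec}\C[t]/(t^{\ell+1})\to X$. If $X$ is smooth, this is an affine bundle over $X$ of total dimension $(\ell+1)\dim X$.

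\begin{theorem}[Musta\c{t}\u{a} {\cite[Thm.~0.1]{Mu}}]\label{MUS}
An l.c.i.\ variety $X$ has rational singularities if and only if $X_\ell$ is irreducible for all $\ell\geq1$.
\end{theorem}

\begin{theorem}[Elkik {\cite[Th\'eor\`eme~4]{El}}]\label{ELK}
For a flat morphism of schemes of finite type over $\C$, the points at which the fibre has a rational singularity form an open subset of the source.
\end{theorem}

\noindent\textsf{(c)} Inequalities between vectors are meant coordinatewise, and $\one=(1,\dots,1)$. A \emph{configuration} is a tuple $\A=(A_1,\dots,A_c)$ of finite non-empty subsets of $\Z^n_{\geq0}\smallsetminus\{0\}$. Polynomials $f_1,\dots,f_c\neq0$ without constant terms determine the configuration of their sets of exponents. We put
\[
Q(\A):=\conv A_1+\dots+\conv A_c ,
\]
and we let $L(\A)$ be the lattice generated by all differences $a-a'$ with $a,a'$ in the same $A_j$. We call $\A$ \emph{independent} if $\rank L(\A)=\sum_j(\#A_j-1)$, and \emph{subcritical} if
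\begin{equation}\label{SUB}
\text{there is a point } p\in Q(\A) \text{ with } p<\one .
\end{equation}
For $\omega\in\Z^n_{\geq0}$ write $|\omega|=\sum_i\omega_i$ and $o_j(\omega)=\min_{a\in A_j}\langle\omega,a\rangle$. By linear programming duality, (\ref{SUB}) is equivalent to
\begin{equation}\label{SUBDUAL}
o_1(\omega)+\dots+o_c(\omega)<|\omega|\quad\text{for all }\omega\in\Z^n_{\geq0}\smallsetminus\{0\}.
\end{equation}

\begin{definition}[Towers]
Let $U_j,V_j$ be non-constant monomials and $c_j\in\C^*$. The binomials $U_j-c_jV_j$, $1\leq j\leq t$, form a \emph{tower} if each $U_j$ is squarefree, and none of its variables occurs in $V_j$ or in any $U_l,V_l$ with $l<j$.
\end{definition}

\section{Nakajima's Polytopes and Their Monomials}

\noindent\textsf{(a)} We use the polyhedral form of Nakajima's parameters (\cite{DHaZ}, \cite[\S2]{DH}). Let $r\geq1$ and $M=(\Z^r)^\vee$, with basis $e_1^\vee,\dots,e_r^\vee$. Consider a sequence $\mathbf m=(m_1,\dots,m_{r-1})$ of non-zero vectors $m_j=(m_{j,1},\dots,m_{j,r})\in M$ with $m_{j,i}=0$ for $i>j$. It is \emph{admissible} if each $m_j$ is non-negative on
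\[
P^{(j)}:=\{x\in\R^j\mid x_1=1,\ \ 0\leq x_{i+1}\leq\langle m_i,x\rangle\ \text{ for } 1\leq i<j\}.
\]
In this case $P:=P^{(r)}$ is an $(r-1)$-dimensional \emph{Nakajima polytope}. Let $\tau$ be the cone over $P$, and put $S:=\tau^\vee\cap M$ and $U_\tau:=\operatorname{Spec}\C[S]$. We grade $\C[z]=\C[z_1,\dots,z_{2r-1}]$ by
\[
\deg z_i=e_i^\vee\quad(1\leq i\leq r),\qquad \deg z_{r+j}=m_j-e_{j+1}^\vee\quad(1\leq j\leq r-1).
\]
All these degrees lie in $S\smallsetminus\{0\}$. We say that $z_1$ has \emph{level} $1$, and that $z_{j+1}$ and $z_{r+j}$ have level $j+1$. A monomial is \emph{standard} if it is divisible by none of the products $z_{j+1}z_{r+j}$.\medskip

\noindent\textsf{(b)} Dais and Henk apply their recursion to the rows of $\mathbf m$. We shall need it for an arbitrary $q=(q_1,\dots,q_r)\in M_\R$. For $i=r-1,\dots,1$ define
\begin{equation}\label{REC}
\rho_i:=q_{i+1}+\sum_{l=i+1}^{r-1}m_{l,i+1}\lambda_l,\qquad
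\lambda_i:=\min\{0,\rho_i\},\qquad \mu_i:=\max\{0,\rho_i\},
\end{equation}
and finally $\mu_0=\mu_0(q):=q_1+\sum_{l=1}^{r-1}m_{l,1}\lambda_l$. For $q\in M$ put
\[
z^{[q]}:=z_1^{\mu_0}\prod_{i=1}^{r-1}z_{i+1}^{\mu_i}\,z_{r+i}^{-\lambda_i}.
\]

\begin{lemma}\label{MONO}
\emph{(i)} $\mu_0(q)$ is the minimum of $q$ on $P$.

\noindent\emph{(ii)} For $q\in S$, $z^{[q]}$ is the unique standard monomial of degree $q$. Its highest level is the index of the last non-zero coordinate of $q$ \emph{(}if $q\neq0$\emph{)}.

\noindent\emph{(iii)} The binomials
\[
b_j:=z_{j+1}z_{r+j}-z^{[m_j]},\qquad 1\leq j\leq r-1,
\]
form a tower. We have $\C[z]/(b_1,\dots,b_{r-1})\cong\C[S]$, and the standard monomials are a basis of this ring.
\end{lemma}

\noindent\textit{Proof}. Put $q^{(r-1)}=q$ and $q^{(i-1)}=q^{(i)}-\rho_ie_{i+1}^\vee+\lambda_im_i$. Then $q^{(i)}$ involves only the first $i+1$ coordinates, its coordinate of index $i+1$ is $\rho_i$ for $i\geq1$, and $q^{(0)}=\mu_0e_1^\vee$. Minimizing $\langle q^{(i)},x\rangle$ over $0\leq x_{i+1}\leq\langle m_i,x\rangle$ gives $\langle q^{(i-1)},x\rangle$. This proves (i). Since
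\[
q^{(i)}-q^{(i-1)}=\mu_i\deg z_{i+1}-\lambda_i\deg z_{r+i},
\]
$z^{[q]}$ has degree $q$. The exponents of a standard monomial are determined by its degree, from the top level downwards, and (ii) follows.

In particular, $z^{[m_j]}$ involves only levels $\leq j$, so the $b_j$ form a tower. Replacing $z_{j+1}z_{r+j}$ by $z^{[m_j]}$ lowers the exponents of level $j+1$ and leaves the higher levels untouched. Repeated replacement therefore terminates, and the standard monomials span the quotient. By (ii) they map bijectively onto the monomial basis of $\C[S]$.\hfill$\square$\medskip

The $b_j$ are, up to sign, the binomials of \cite[Thm.~3.1]{DH}.

\section{Equations Defining Rational L.C.I.-Singularities}

\noindent We begin with a statement which applies to any given system of equations.

\begin{theorem}\label{DELETE}
Suppose that $f_1,\dots,f_c\in\C[x_1,\dots,x_n]$ vanish at $0$ and define, near $0$, a variety of dimension $n-c$ which has rational singularities and lies in no coordinate hyperplane. Suppose that their configuration $\A$ satisfies $\rank L(\A)\leq c+k$. Then one can delete terms from the $f_j$ so that the remaining polynomials $f_j'$ have the following properties.

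\noindent\emph{(i)} Their configuration is independent and subcritical. Each $f_j'$ has at least two terms, and together they have at most $2c+k$ terms. Hence at least $c-k$ of them are binomials.

\noindent\emph{(ii)} After reordering and scaling, these binomials form a tower. They define a normal toric complete intersection.

\noindent\emph{(iii)} $f_1',\dots,f_c'$ define a variety of dimension $n-c$ with rational singularities.
\end{theorem}

The rank hypothesis holds if the equations are homogeneous for a faithful diagonal torus action of complexity $k$, good or not. Indeed, $L(\A)$ then lies in the kernel of the weight map, which has rank $n-(n-c-k)=c+k$.

\begin{definition}\label{DATUM}
A \emph{datum of complexity $k$} is a tuple $\dd=(\mathbf m,\Lambda,B_1,\dots,B_s)$, $s\geq0$, such that:\smallskip

\noindent(D1) $\mathbf m$ is an admissible sequence, with $r,M,P,S$ as in \S2.

\noindent(D2) $\Lambda\subset M$ is a saturated sublattice of rank $s+k$ with $\Lambda\cap S=\{0\}$.

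\noindent(D3) Each $B_i\subset S$ is finite, has at least three elements, and lies in one coset of $\Lambda$. The differences within the sets $B_i$ generate a lattice of rank $\sum_i(\#B_i-1)$.

\noindent(D4) There are points $p_i\in\conv B_i$ such that $p_1+\dots+p_s<1$ on $P$.\smallskip

\noindent The \emph{model} of $\dd$ is
\[
X_\dd:=\Big\{b_1=\dots=b_{r-1}=0,\ \ \sum_{q\in B_i}z^{[q]}=0\ \ (1\leq i\leq s)\Big\}\subset U_\tau\subset\C^{2r-1}.
\]
Let $T$ be the torus with character lattice $M/\Lambda$. The \emph{family} $\F(\dd)$ is the vector space of all systems $(F_1,\dots,F_{r-1},G_1,\dots,G_s)$ of $T$-homogeneous polynomials in $\C[z]$ with $\deg F_j=m_j+\Lambda$ and $\deg G_i=B_i+\Lambda$. We identify a member of $\F(\dd)$ with its zero scheme.
\end{definition}

By (D2), some linear form on $M/\Lambda$ is positive on $S\smallsetminus\{0\}$. Thus $\C[z]$ is positively graded, and $\F(\dd)$ has finite dimension. Our main result is the following.

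\begin{theorem}\label{MAIN}
Let $k\geq0$.\smallskip

\noindent\emph{(i)} Every l.c.i.\ variety with rational singularities and with a good torus action of complexity $k$ is equivariantly isomorphic to an $(r-s)$-dimensional member of $\F(\dd)$, for some datum $\dd$ of complexity $k$.\smallskip

\noindent\emph{(ii)} Conversely, let $\dd$ be any datum of complexity $k$. The members of $\F(\dd)$ which are $(r-s)$-dimensional varieties with rational singularities form a Zariski open set containing the model $X_\dd$. They form a flat family of complete intersections, and on each of them the action of $T$ is good and has complexity $k$.\smallskip

\noindent\emph{(iii)} On a dense open subset of $\F(\dd)$, the defining ideal is generated by
\begin{equation}\label{NF}
\boxed{\begin{array}{rl}
\displaystyle z_{j+1}z_{r+j}-\sum_{q\in(m_j+\Lambda)\cap S}c_{j,q}\,z^{[q]}, & \quad 1\leq j\leq r-1,\medskip\\
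\displaystyle \sum_{q\in(B_i+\Lambda)\cap S}c'_{i,q}\,z^{[q]}, & \quad 1\leq i\leq s,
\end{array}}
\end{equation}
with constants $c_{j,q},c'_{i,q}$ and $c_{j,m_j}\neq0$. The exponents are given by \emph{(\ref{REC})}.\smallskip

\noindent\emph{(iv)} Every datum satisfies $s\leq k$ and $\sum_i\#B_i\leq3k$. For every $k\geq1$ there is a variety as in \emph{(i)} all of whose data attain both bounds.
\end{theorem}

\begin{remark}
The sums in (\ref{NF}) run over the lattice points of polytopes of dimension at most $2k$. By Lemma \ref{MONO}(i), the recursion also decides which points occur, since $q\in S$ means $\mu_0(q)\geq0$. Likewise, the inequality in (D4) reads $\mu_0(e_1^\vee-p_1-\dots-p_s)>0$.
\end{remark}

\begin{corollary}\label{LOW}
\emph{(i)} The toric l.c.i.\ varieties with a fixed point are exactly the varieties $U_\tau=\{b_1=\dots=b_{r-1}=0\}$ \emph{(Nakajima, Dais--Henk)}.

\noindent\emph{(ii)} The l.c.i.\ varieties with rational singularities and a good action of complexity one are exactly the normal $(r-s)$-dimensional members of the families of the following two types\emph{:}

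\emph{(I)} $s=0$ and $\Lambda=\Z q$, where $q$ is primitive and takes both signs on $P$\emph{;}

\emph{(II)} $s=1$, and $B_1\subset S$ consists of three affinely independent points. Some convex combination of them is $<1$ on $P$, and the saturated lattice $\Lambda$ spanned by their differences meets $S$ only in $0$.
\end{corollary}

\begin{corollary}\label{DEGEN}
If $X$ is defined by \emph{(\ref{NF})} with all $c_{j,m_j}\neq0$, then one can omit at most $3k$ of these equations so that, for suitable positive weights, the initial forms of the others form a tower. Thus $X$ is cut out by at most $3k$ equations in a scheme which degenerates flatly to a normal toric complete intersection.
\end{corollary}

The proofs occupy \S4. We first illustrate the data.

\begin{examples}
(i) Let $m_1=(1,0,0)$ and $m_2=(1,-1,0)$. Then $P$ is a basic triangle, with barycentric coordinates $\beta_1,\beta_2,\beta_3\in S$, and $U_\tau\cong\C^3$. For $B_1=\{a_1\beta_1,a_2\beta_2,a_3\beta_3\}$ the model is $t_1^{a_1}+t_2^{a_2}+t_3^{a_3}=0$. Condition (D4) becomes the platonic inequality $1/a_1+1/a_2+1/a_3>1$.\smallskip

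\noindent(ii) Let $n\geq3$, $r=n+2$, $m_1=\dots=m_n=e_1^\vee$ and $m_{n+1}=e_2^\vee+\dots+e_{n+1}^\vee$. Take $s=0$ and $\Lambda=\Z(e_r^\vee-e_1^\vee)$. This datum has type (I), and (\ref{NF}) gives
\[
z_{j+1}z_{r+j}=c_jz_1+c_j'z_r\ \ (1\leq j\leq n),\qquad
z_rz_{2r-1}=c\,z_2\cdots z_{n+1}+c'z_1z_{2r-1}.
\]
The top variable $z_r$ occurs in every equation, so the system itself is no longer triangular.
\end{examples}

\begin{remark}[Deformations cannot be avoided]\label{NEEDED}
One might hope that $X$ itself is a complete intersection of bounded codimension in a toric variety. This fails already for $k=1$. For $n\geq3$ and distinct $\alpha_1,\dots,\alpha_n\in\C$, let
\[
X=\{u_iv_i=y+\alpha_iz,\ \ 1\leq i\leq n\}\subset\C^{2n+2}.
\]
This variety has a good action of complexity one. Rescaling $z$ degenerates it to the tower $u_iv_i=y$, so it has rational singularities by Lemma \ref{TOWER} and Thm.~\ref{ELK}. After eliminating $y$ and $z$, its ideal is generated by the $(n-2)$-dimensional space of quadrics $\sum a_iu_iv_i$ with $\sum a_i=\sum a_i\alpha_i=0$. Every non-zero quadric in this space has rank at least $6$.

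Suppose that the germ $(X,0)$ is cut out by a regular sequence of length $s$ in a germ $Z$ of a normal toric variety. Then $Z$ is a complete intersection, and in its minimal embedding it is defined by binomials without linear terms. Each of them restricts to a minimal generator of the ideal of $X$ in a minimal smooth ambient space. But its quadratic part has rank at most $4$. Hence $Z$ is smooth, and $s\geq n-2$.
\end{remark}

\section{Proof of the Main Theorem}

\noindent The argument rests on four lemmas about configurations.

\begin{lemma}\label{NEC}
In the situation of Thm.~\emph{\ref{DELETE}}, $\A$ is subcritical.
\end{lemma}

\noindent\textit{Proof}. Let $X$ be a neighbourhood of $0$ in the zero scheme which is a variety with rational singularities, and put $d=n-c$. Let $\omega\in\Z^n_{\geq0}\smallsetminus\{0\}$, and choose $\ell$ larger than all $\omega_i$ and all $o_j(\omega)$. The $\ell$-jets of $\C^n$ with $\operatorname{ord}x_i\geq\omega_i$ for all $i$ form a linear space $W$ of dimension $(\ell+1)n-|\omega|$. On $W$ the order of $f_j$ is at least $o_j(\omega)$. Near the zero jet, $X_\ell\cap W$ is therefore defined in $W$ by $\sum_j(\ell+1-o_j(\omega))$ equations. It contains the zero jet, so
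\[
\dim(X_\ell\cap W)\geq(\ell+1)d-|\omega|+\textstyle\sum_jo_j(\omega).
\]
By Thm.~\ref{MUS}, $X_\ell$ is irreducible of dimension $(\ell+1)d$. The closed subset $X_\ell\cap W$ is proper, because it lies over a coordinate hyperplane. This gives (\ref{SUBDUAL}).\hfill$\square$\medskip

A subcritical configuration is \emph{minimal} if it ceases to be subcritical whenever an element is removed from some $A_j$.

\begin{lemma}\label{MINI}
In a subcritical configuration, every $A_j$ has at least two elements. If $\A$ is minimal, then

\noindent\emph{(i)} $\A$ is independent,

\noindent\emph{(ii)} some vector with positive integer entries is orthogonal to $L(\A)$, and

\noindent\emph{(iii)} every $x\in\aff Q(\A)$ with $x\leq\one$ belongs to $Q(\A)$.
\end{lemma}

\noindent\textit{Proof}. If $A_j=\{a\}$, then $0\leq a\leq p<\one$, which forces $a=0$. This is excluded.

Let $\Delta$ be the product of the abstract simplices with vertex sets $A_1,\dots,A_c$. Let $\pi:\aff\Delta\to\aff Q(\A)$ be the natural affine surjection, so that $\pi(\Delta)=Q(\A)$. The set
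\[
\Omega=\{\beta\in\aff\Delta\mid\pi(\beta)<\one\}
\]
is convex and meets $\Delta$. By minimality it misses the boundary of $\Delta$. Therefore $\Omega\subset\Delta$. This proves (iii) for $x<\one$, and the case $x\leq\one$ follows by taking closures.

Since $\Omega$ is bounded, the linear part of $\pi$ maps no non-zero vector into $\R^n_{\leq0}$. In particular $\pi$ is injective, which is (i). Moreover $L(\A)_\R\cap\R^n_{\geq0}=\{0\}$, and (ii) follows by separation.\hfill$\square$

\begin{lemma}\label{SUFF}
Suppose that the configuration of $f_1,\dots,f_c$ is independent and subcritical, and that the $f_j$ are homogeneous for some positive grading. Then their zero scheme $X\subset\C^n$ is a normal variety of dimension $d=n-c$. It meets $(\C^*)^n$ and has rational singularities.
\end{lemma}

\noindent\textit{Proof}. For $j$ in some index set, let $h_j=\sum_ac_{j,a}x^a$ be a non-empty sum of terms of $f_j$. We claim that the differentials $dh_j$ are linearly independent at every common zero $y\in(\C^*)^n$ of the $h_j$. A relation $\sum_j\xi_j\,dh_j=0$ at $y$ means
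\[
\sum_j\sum_a(\xi_jc_{j,a}y^a)\,a=0 .
\]
For each $j$ the coefficients add up to $\xi_jh_j(y)=0$. By independence they all vanish, and the claim follows. In particular, $X^\circ:=X\cap(\C^*)^n$ is smooth of dimension $d$, or empty.

Fix $\ell\geq0$ and $\omega\in\{0,\dots,\ell+1\}^n$. Let $X_\ell^\omega$ be the set of $\ell$-jets of $X$ with $\operatorname{ord}x_i=\omega_i$ for all $i$, where order $\ell+1$ means $x_i=0$. The map $y\mapsto(t^{\omega_i}y_i)_i$ sends the $\ell$-jets of $(\C^*)^n$ onto the $\ell$-jets of $\C^n$ with these orders. Its fibres have dimension $|\omega|$. Write $o_j=o_j(\omega)$ and
\[
f_j(t^{\omega_1}y_1,\dots,t^{\omega_n}y_n)=t^{o_j}\big(h_j(y)+t\,h_j'(y,t)\big),
\]
where $h_j$ is the sum of the terms of lowest weight. The preimage of $X_\ell^\omega$ is defined by the vanishing of the first $\max\{0,\ell+1-o_j\}$ coefficients of the bracket, for each $j$. By the claim, the equations of order $0$ define a set of the expected codimension. Those of order $\nu>0$ are affine equations of full rank in the $\nu$-th coefficients of $y$. So the preimage, if non-empty, has codimension at least $\sum_j(\ell+1-o_j)$. Using (\ref{SUBDUAL}), we obtain
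\begin{equation}\label{JETS}
\dim X^\omega_\ell\leq(\ell+1)d-|\omega|+\textstyle\sum_jo_j<(\ell+1)d\qquad\text{for }\omega\neq0 .
\end{equation}

Counting equations shows that every component of $X_\ell$ has dimension at least $(\ell+1)d$. By (\ref{JETS}), each component therefore meets $X^\circ_\ell$. For $\ell=0$ we see that $X$, which contains $0$, is a complete intersection in which $X^\circ$ is dense. Over a singular point the fibre of $X_1$ has dimension at least $d+1$. So (\ref{JETS}) for $\ell=1$ gives $\dim\operatorname{Sing}X\leq d-2$, and $X$ is normal by Serre's criterion. The positive grading makes $X$ connected, hence irreducible. Now all $X^\circ_\ell$ are irreducible, so all $X_\ell$ are, and Thm.~\ref{MUS} applies.\hfill$\square$

\begin{lemma}\label{TOWER}
A configuration $\A=(\{u_1,v_1\},\dots,\{u_t,v_t\})$ of two-element sets is subcritical if and only if, after reordering the pairs and the elements within them, the binomials $x^{u_j}-x^{v_j}$ form a tower. In this case $\A$ is minimal, $L(\A)$ is saturated, and the binomials $x^{u_j}-c_jx^{v_j}$, $c_j\in\C^*$, define a normal toric complete intersection.
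\end{lemma}

\noindent\textit{Proof}. For a tower, the point $\sum_j\big((1-\varepsilon^j)u_j+\varepsilon^jv_j\big)$ is $<\one$ for small $\varepsilon>0$.

Conversely, let $\A$ be subcritical. By Lemma \ref{MINI} it is minimal, independent and positively graded. Independence allows us to assume $c_j=1$, by rescaling the variables. By Lemma \ref{SUFF} the binomials generate the ideal of a normal variety meeting the torus. This prime ideal is the contraction of its extension to the Laurent polynomial ring. Hence $L=L(\A)$ is saturated, the variety is toric, and its monoid, the image of $\Z^n_{\geq0}$ in $\Z^n/L$, is normal.

Take $p$ as in (\ref{SUB}). The lattice point $\one-\sum_ju_j$ is congruent modulo $L_\R$ to the positive vector $\one-p$. By normality it is congruent modulo $L$ to some $\gamma\in\Z^n_{\geq0}$. Thus
\[
\one-\gamma=\sum_j\big(u_j+\nu_j(v_j-u_j)\big)\quad\text{with }\nu_j\in\Z .
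\]
By Lemma \ref{MINI}(iii) this point lies in the parallelepiped $Q(\A)$, so $\nu_j\in\{0,1\}$. After exchanging $u_j$ and $v_j$ where $\nu_j=1$, we have $\sum_ju_j\leq\one$. So the monomials $x^{u_j}$ are squarefree and pairwise coprime.

Draw an arrow $j\to l$ if $x^{v_j}$ and $x^{u_l}$ share a variable. Suppose that there is a directed cycle, possibly a loop, through $g$ distinct vertices. Pick a shared variable for each of its arrows. These $g$ variables are distinct, and their indicator vector $\omega$ has $o_j(\omega)\geq1$ for every vertex $j$ of the cycle. This contradicts (\ref{SUBDUAL}). (The cycle plays the role of a mixed square submatrix in \cite{FS}.) We can therefore order the indices so that $j\to l$ implies $l<j$, and we obtain a tower.\hfill$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{DELETE}}: By Lemma \ref{NEC} there is a minimal subcritical configuration $\A'$ with $A_j'\subset A_j$. Keep only the corresponding terms. By Lemma \ref{MINI}, $\#A_j'\geq2$ and
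\[
\sum_j(\#A_j'-1)=\rank L(\A')\leq c+k ,
\]
which gives (i). All exponents are non-negative, so the two-element sets among the $A_j'$ form a subcritical configuration by themselves. Lemma \ref{TOWER} gives (ii). Lemmas \ref{MINI} and \ref{SUFF} give (iii).\hfill$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{MAIN}}: We treat the four assertions in turn.\medskip

\noindent$\blacktriangleright$ \textbf{Step 1: From a variety to a datum.} Embed $X\subset\C^n$ minimally, with homogeneous equations $f_1,\dots,f_c$. The kernel $L\subset\Z^n$ of the weight map is saturated of rank $c+k$. Apply Thm.~\ref{DELETE}, and order the equations so that $f'_1,\dots,f'_t$ are the binomials. They form a tower with monomials $U_l=x^{u_l}$, $V_l=x^{v_l}$. Each $U_l$ has at least two variables, since there are no linear terms. Let $L_0\subset L$ be the saturated lattice generated by the $u_l-v_l$, and put
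\[
s=c-t,\qquad r=n-t,\qquad M=\Z^n/L_0,\qquad\Lambda=L/L_0 .
\]
Let $U_0$ be the product of the variables which occur in none of $U_1,\dots,U_t$. It is not constant: if $t\geq1$, it contains the variables of $V_1$.

We construct monomials $y_1,\dots,y_{2r-1}$ in $x$, starting with $y_1=U_0$. The $j$-th move factors a squarefree monomial as $y_{j+1}y_{r+j}$, with non-constant factors. A \emph{splitting} factors an earlier $y_\nu$ which has not been factored before. An \emph{opening} factors some $U_l$. We split until $U_0$ is decomposed into variables, then open $U_1$ and split until it is decomposed, then open $U_2$, and so on. A monomial with $g$ variables takes $g-1$ moves, so there are $n-(t+1)=r-1$ moves. Each $x_i$ occurs exactly once among the $y_\nu$.

Let $m_j\in M$ be the class of $y_{j+1}y_{r+j}$. It is also the class of a non-constant monomial in the $y$'s constructed before the $j$-th move, namely of $y_\nu$ or of $V_l$. It is non-zero because the action is good. By induction, the classes of $y_1,\dots,y_j$ generate a group containing the classes of all these earlier $y$'s. Hence the classes of $y_1,\dots,y_r$ generate $M$. They form a basis, which we call $e_1^\vee,\dots,e_r^\vee$. The class of $y_\nu$ is then $\deg z_\nu$ for all $\nu$. Each $m_j$ is a sum of degrees of variables of level $\leq j$, and these are non-negative on $P^{(j)}$. This proves (D1). By Lemma \ref{MONO}, $S$ is the image of $\Z^n_{\geq0}$.

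The lattice $\Lambda$ is saturated of rank $c+k-t=s+k$. No non-constant monomial has $T$-weight zero, so (D2) holds. Let $B_i$ be the image in $S$ of the set of exponents of $f'_{t+i}$. Independence gives (D3). Take a point $p<\one$ as in (\ref{SUB}) for the $f_j'$, and let $p_i\in\conv B_i$ be the image of its summand of index $t+i$. The class of $\one-\sum_lu_l$ is that of $U_0$, namely $e_1^\vee$. So the positive vector $\one-p$ has class $e_1^\vee-\sum_ip_i$. This class lies in the interior of $\tau^\vee$, which is (D4).

Finally, embed $X$ in $\C^{2r-1}$ by $z_\nu=y_\nu$. Its ideal is generated by one binomial $z_{j+1}z_{r+j}-z_\nu$ for each splitting, together with $f_1,\dots,f_c$ written in the variables which correspond to the $x_i$. The binomial of the $j$-th move has degree $m_j+\Lambda$. So does $f_l$, if the $j$-th move opens $U_l$. The degree of $f_{t+i}$ is $B_i+\Lambda$. Thus $X$ is a member of $\F(\dd)$ of dimension $n-c=r-s$.\medskip

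\noindent$\blacktriangleright$ \textbf{Step 2: From a datum to a variety.} Let $\delta:\R^{2r-1}\to M_\R$ be the degree map, and let $\A_0$ be the configuration of the $b_j$. By Lemmas \ref{MONO} and \ref{TOWER}, $\A_0$ is minimal subcritical. It is independent, so $L(\A_0)$ spans $\ker\delta$ and
\[
\aff Q(\A_0)=\delta^{-1}(m_1+\dots+m_{r-1}).
\]
Together with (D3), this shows that the configuration of the model is independent.

Take $p_i$ as in (D4). Lift it to a convex combination $\tilde p_i$ of the exponents of the monomials $z^{[q]}$, $q\in B_i$. The vector $e_1^\vee-\sum_ip_i$ is interior to $\tau^\vee$, so it equals $\delta(\gamma)$ for some $\gamma>0$. We have $\delta(\one)=e_1^\vee+\sum_jm_j$. Therefore
\[
x:=\one-\gamma-\sum_i\tilde p_i
\]
lies in $\aff Q(\A_0)$, and $x<\one$. By Lemma \ref{MINI}(iii), $x\in Q(\A_0)$. Since $x+\sum_i\tilde p_i<\one$, the configuration of the model is subcritical. By Lemma \ref{SUFF}, $X_\dd$ is a variety of dimension $r-s$ with rational singularities, and no variable vanishes on it. So $T$ acts faithfully on $X_\dd$, with complexity $(r-s)-(r-s-k)=k$.

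Every member of $\F(\dd)$ is contracted to $0$ by a one-parameter subgroup of $T$. Its dimension, and the rationality of its singularities, can therefore be tested at $0$. The members of dimension $r-s$ form an open set, over which the family is a relative complete intersection and hence flat. By Thm.~\ref{ELK}, those with rational singularities form an open subset. They are normal and connected, hence varieties. They have the Hilbert series of $X_\dd$, so $T$ acts faithfully on them. This proves (ii).\medskip

\noindent$\blacktriangleright$ \textbf{Step 3: The normal form.} For $e\in M/\Lambda$, let $\mathrm{St}_e\subset\C[z]_e$ be the span of the standard monomials. For a member $(F,G)$ consider the linear map
\[
\bigoplus_l\C[z]_{e-m_l}\oplus\mathrm{St}_e\longrightarrow\C[z]_e,\qquad\big((h_l),R\big)\longmapsto\sum_lh_lF_l+R .
\]
At the model it is surjective, by Lemma \ref{MONO}(iii). So it is surjective nearby, and solutions given at the model extend to solutions depending regularly on $(F,G)$. On a Zariski neighbourhood of the model we can thus write
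\[
z_{j+1}z_{r+j}=\sum_lh_{jl}F_l+R_j,\qquad G_i=\sum_lh'_{il}F_l+R_i' ,
\]
with $R_j,R_i'$ standard, and such that at the model $(h_{jl})$ is the identity matrix and $R_j=z^{[m_j]}$. The polynomial $\det(h_{jl})$ is homogeneous of degree zero, hence a constant. After shrinking the neighbourhood, both this constant and the coefficient of $z^{[m_j]}$ in $R_j$ are non-zero. Then the $z_{j+1}z_{r+j}-R_j$ and the $R_i'$ generate the ideal. By Lemma \ref{MONO}(ii), they have the form (\ref{NF}).\medskip

\noindent$\blacktriangleright$ \textbf{Step 4: The bounds.} By (D2) and (D3), $2s\leq\sum_i(\#B_i-1)\leq s+k$. Hence $s\leq k$ and $\sum_i\#B_i\leq2s+k\leq3k$.

Let $X$ be the product of $k$ copies of the surface $\{t_1^2+t_2^3+t_3^5=0\}$, with the natural action of $(\C^*)^k$. It has rational singularities and complexity $k$. Its Hilbert series is $h(w_1)\cdots h(w_k)$, where
\[
h(w)=\frac{1-w^{30}}{(1-w^6)(1-w^{10})(1-w^{15})},\qquad h(w^{-1})=w\,h(w).
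\]
Let $\dd$ be a datum for $X$. The model has the same Hilbert series, and no variable vanishes on it. So all elements of $S$ have $T$-degree in $\Z^k_{\geq0}$. This series is also the $T$-graded Hilbert series of $\C[S]$ multiplied by $\prod_i(1-w^{\deg G_i})$.

Suppose that no $\deg G_i$ lies on the $\nu$-th coordinate ray. Setting $w_l=0$ for $l\neq\nu$, we find that $h$ is the generating function, by degree, of the lattice points of a face $\phi$ of $\tau^\vee$. This face has dimension $2$, the order of the pole of $h$ at $1$. By Stanley's reciprocity theorem \cite{Stanley}, $(-1)^{\dim\phi}h(w^{-1})=w\,h(w)$ is the generating function of the lattice points in the relative interior of $\phi$. So $\phi$ contains a lattice point of degree $1$. But $h$ has no linear term, a contradiction. Each of the $k$ rays therefore carries one of the non-zero degrees $\deg G_i$. Hence $s=k$ and $\sum_i\#B_i=3k$.\hfill$\square$\bigskip

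\noindent\textbf{Proof of Corollary \ref{LOW}}: (i) A toric variety has rational singularities, so Thm.~\ref{MAIN}(i) applies with $k=0$. Then $s=0$ and $\Lambda=0$. The variety has the Hilbert series of $X_\dd=U_\tau$, so its monoid is $S$. The converse is Lemma \ref{MONO}(iii).

(ii) The two types are the cases $s=0$ and $s=1$ of Def.~\ref{DATUM}. It remains to show that a normal member $X$ of dimension $r-s$ has rational singularities. It has the same Hilbert series as $X_\dd$, and hence the same weight cone. By \cite[Thm.~3.4]{AH},
\[
\C[X]=\bigoplus_uH^0\big(C,\lfloor\mathcal D(u)\rfloor\big),
\]
where $C$ is a smooth projective curve and $u$ runs over the lattice points of the weight cone. Here $\mathcal D$ is a piecewise linear map to $\mathbb Q$-divisors on $C$, of positive degree in the interior of the cone. By \cite[Thm.~3.4]{LS}, $X$ has rational singularities if and only if all the groups $H^1(C,\lfloor\mathcal D(u)\rfloor)$ vanish. Let $(C',\mathcal D')$ describe $X_\dd$ in the same way, and let $\chi(u),\chi'(u)$ be the Euler characteristics of the rounded divisors.

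Given $u$, choose an interior lattice point $u_0$ such that $\mathcal D$ and $\mathcal D'$ are linear on the cone spanned by $u$ and $u_0$, and are integral at $u_0$. By Riemann--Roch, $\chi(u+\nu u_0)$ and $\chi'(u+\nu u_0)$ are affine functions of $\nu\in\Z_{\geq0}$. For large $\nu$ both equal the common Hilbert function. Hence $\chi(u)=\chi'(u)$. The two spaces $H^0$ have equal dimension, so the two spaces $H^1$ do as well, and the one for $X_\dd$ is zero.\hfill$\square$\bigskip

\noindent\textbf{Proof of Corollary \ref{DEGEN}}: Let $E$ be the set of indices which occur as the index of the last non-zero coordinate of a vector of $\Lambda$. By Gaussian elimination $\#E=s+k$, and $1\notin E$ by (D2). Let $F_j$ denote the $j$-th polynomial in the first line of (\ref{NF}). We keep the $F_j$ with $j+1\notin E$ and omit the other $2s+k\leq3k$ equations.

Let $j+1\notin E$, and let $z^{[q]}$ be a term of $F_j$. If the last non-zero coordinate of $q$ has index $\nu>j$, the same is true of $q-m_j\in\Lambda$. Then $\nu\in E$, so $\nu>j+1$, and $z^{[q]}$ contains a variable of level $\nu$. Otherwise $z^{[q]}$ involves only levels $\leq j$, and we call this term \emph{low}. The term $z^{[m_j]}$ is low.

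Choose positive real weights level by level, giving $z_1$ the weight $1$.

If $j+1\notin E$, let $\theta_j>0$ be the least weight of a low term of $F_j$. Give $z_{j+1}$ a weight in $(0,\theta_j)$ outside the $\mathbb Q$-span of the previous weights. Give $z_{r+j}$ the weight for which $z_{j+1}z_{r+j}$ has weight $\theta_j$.

If $j+1\in E$, give both variables weights which exceed all the previous $\theta_l$ and are $\mathbb Q$-linearly independent modulo the previous weights.

Two distinct standard monomials have distinct weights, as one sees at the highest level at which they differ. So the terms of lowest weight in a retained $F_j$ are $z_{j+1}z_{r+j}$ and a single low term. These binomials form a tower. Only finitely many rational linear equations and strict inequalities are involved, so the weights can be replaced by integers. By Lemma \ref{TOWER} the initial forms are a regular sequence defining a normal toric variety. Hence they generate the initial ideal, which gives the flat degeneration.\hfill$\square$\bigskip

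\noindent\textbf{Comment and open problem}. Dais and Henk asked whether their recursion governs a wider class of semigroup rings. We have extended it in another direction, to torus actions of every complexity. Non-normal semigroup rings are not treated here.

Theorem \ref{DELETE}, Theorem \ref{MAIN}(i) and Corollary \ref{LOW} concern every variety in the class. The normal form (\ref{NF}), and with it Corollary \ref{DEGEN}, has been established only for the general member of each family. We do not know whether the degeneration in Corollary \ref{DEGEN} exists for every member with rational singularities, or whether $3k$ can be replaced there by $k$. For $k\geq2$ it also remains to describe explicitly the open set in Theorem \ref{MAIN}(ii).

\end{document}
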